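\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,array}
\usepackage{hyperref}

\newcommand{\kk}{{\mathsf{k}}}
\newcommand{\bkk}{{\bar{\mathsf{k}}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Xg}{X^{\mathrm{gen}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
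\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title[Linear sections of Weil restrictions]{Zero-cycles and rationality of linear sections\\[1ex] of Weil restrictions of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider smooth Fano linear sections of codimension~$c$ of the Weil restriction of~$\PP^n$
along a field extension of degree~$r \ge 2$ in characteristic~$0$.
We prove that a rational point forces such a variety to be universally $\CH_0$-trivial
exactly when~$c = 1$ and~$r$ is prime, or~$r = c = 2$.
We also determine the types for which a rational point always implies rationality or stable rationality,
leaving open only hyperplane sections with~$r = 5$ and~$n \ge 2$.
\end{abstract}
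\maketitle

\section{Introduction}

\subsection{The results}

This paper is concerned with zero-cycles on a series of geometrically rational Fano varieties of unbounded dimension and index.
Let~$E/\kk$ be an extension of degree~$r \ge 2$ of fields of characteristic~$0$,
and let~$G \subset \fS_r$ be the Galois group of its normal closure.
The Weil restriction
\begin{equation*}
Y = \Res_{E/\kk}\PP^n
\end{equation*}
is a $\kk$-form of~$(\PP^n)^r$, and its Segre class~$H$ of multidegree~$(1,\dots,1)$ is defined over~$\kk$.
We say that~$X$ is a \textsf{variety of type~$(r,c)$} if
\begin{equation}
\label{eq:x}
X = \{ f_1 = \dots = f_c = 0 \} \subset Y,
\qquad
f_i \in H^0(Y,H),
\qquad
1 \le c \le n,
\end{equation}
is smooth of codimension~$c$.
Such an~$X$ is a Fano variety with~$-K_X = (n + 1 - c)H$. It becomes rational over~$E$,
and it has Picard number~$1$ if~$\dim X \ge 3$ (Lemma~\ref{lem:basic}).

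The threefolds in this series were studied by Kuznetsov and Prokhorov~\cite{KP}.
They proved that a threefold of type~$(2,1)$ with a rational point is rational,
that a threefold of type~$(2,3)$ is never rational,
and that if~$G$ contains the Klein group
there are threefolds of type~$(4,1)$ over~$\kk(t)$ which have a rational point and are not stably rational.
We are not aware of general results in higher dimensions.

We ask when a rational point makes~$X$ \textsf{universally $\CH_0$-trivial}.
This means that the degree map~$\CH_0(X_F) \to \ZZ$ is bijective for every extension~$F$ of the base field,
and it is a necessary condition for stable and for retract rationality.
To state the answer, fix a point~$o \in Y(\kk)$ and let~$V_o \subset H^0(Y,H)$ be the space of sections vanishing at~$o$.
We denote by~$\Xg$ the \textsf{generic variety of type~$(r,c)$ through~$o$},
that is, the variety~\eqref{eq:x} over the purely transcendental extension~$\kk(V_o^{\oplus c})$ given by the generic point of~$V_o^{\oplus c}$.

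\begin{theorem}
\label{thm:main}
Let~$E/\kk$ be any extension of degree~$r \ge 2$ and let~$1 \le c \le n$.
\begin{enumerate}
\item
\label{it:rat}
If~$(r,c)$ is one of~$(2,1)$, $(2,2)$, $(3,1)$, every variety of type~$(r,c)$ with a $\kk$-point is $\kk$-rational.
\item
\label{it:triv}
If~$r$ is prime, every variety of type~$(r,1)$ with a $\kk$-point is universally $\CH_0$-trivial.
\item
\label{it:nontriv}
In all other cases~$\Xg$ is not universally $\CH_0$-trivial, and hence not stably rational.
Its torsion order divides~$r$ and is divisible by every prime factor of~$r$.
\end{enumerate}
\end{theorem}

The torsion order is recalled in~\S\ref{subsec:cycles}.
Note that the answer depends neither on~$n$ nor on~$G$.
In particular, part~\eqref{it:nontriv} applies to threefolds of type~$(2,3)$, and to threefolds of type~$(4,1)$ with~$G$ cyclic.
The theorem is assembled from the following statements:
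\begin{itemize}
\item
types~$(2,1)$, $(2,2)$, and~$(3,1)$ are treated in Proposition~\ref{prop:rational};
\item
types~$(r,1)$ with~$r$ prime are treated in Proposition~\ref{prop:prime};
\item
types~$(r,c)$ with~$r$ composite, and types~$(2,c)$ with~$c \ge 3$, are treated in Proposition~\ref{prop:composite};
\item
types~$(r,c)$ with~$r$ an odd prime and~$c \ge 2$ are treated in Proposition~\ref{prop:p2}.
\end{itemize}

Theorem~\ref{thm:main} says nothing about rationality for the types~$(p,1)$ with~$p \ge 5$ prime,
where zero-cycles give no obstruction.
For these we use finer invariants.

\begin{theorem}
\label{thm:prime}
Let~$r = p \ge 5$ be a prime, let~$c = 1$, and assume that~$G = \fS_p$.
\begin{enumerate}
\item
\label{it:r-equiv}
If~$p \ge 7$, then for every~$n \ge 1$ the variety~$\Xg$ is not universally $R$-trivial, and hence not retract rational.
\item
\label{it:torus}
If~$n = 1$, there is a variety of type~$(p,1)$ over~$\kk(t)$ which has a rational point and is not stably rational.
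\end{enumerate}
\end{theorem}

Rationally connected complex varieties that are universally $\CH_0$-trivial but not universally $R$-trivial
were recently constructed by Fiammengo and L\"uders~\cite{FL}, who also report an independent example of Ottem.
The two theorems together show that over non-closed fields this happens for geometrically rational Fano varieties
of Picard number~$1$ and of arbitrary index.
Table~\ref{table} summarizes the results.

\begin{table}[h]
\begin{tabular}{lll}
\hline
\\[-2ex]
type & every~$X$ is & some~$X$ is \\[2pt]
\hline
\\[-2ex]
$(2,1)$, $(2,2)$, $(3,1)$ & rational & \\[3pt]
$(5,1)$ & universally $\CH_0$-trivial & not stably rational, if $n = 1$ \\[3pt]
$(p,1)$, $p \ge 7$ prime & universally $\CH_0$-trivial & not retract rational \\[3pt]
all other types & & not universally $\CH_0$-trivial \\[2pt]
\hline
\end{tabular}
\smallskip
\caption{Varieties of type~$(r,c)$ with a rational point}
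\label{table}
\end{table}

There is one case in which we cannot decide whether a rational point implies stable rationality, or even rationality.

\begin{question}
For~$n \ge 2$, is there a variety of type~$(5,1)$ which has a rational point and is not stably rational?
\end{question}

\subsection{The proofs}

The positive results are proved in~\S\ref{sec:positive}.
For rationality we project each factor of~$Y_\bkk$ from the given point, as in~\cite[\S3]{KP}.
For Theorem~\ref{thm:main}\eqref{it:triv} we adapt Roitman's count of lines~\cite{Ro}:
two points of~$X$ are joined by a rational curve over an extension of degree prime to~$r$,
because a prime~$r$ does not divide~$(r-1)!$.

The negative results rest on a specialization principle, Lemma~\ref{lem:specialization}.
It reduces the problem to finding \emph{any} scheme~$X_0 \subset Y$ cut out by~$c$ sections of~$H$, over any extension of~$\kk$,
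with two inequivalent rational points.
Neither the singularities of~$X_0$ nor its dimension matter.

In~\S\ref{sec:two-points} we use sums of norm forms to produce schemes~$X_0$
that have only two points over every extension of degree prime to a given prime~$\ell$.
The use of the index of a degenerate variety to bound torsion orders of generic complete intersections
goes back to Chatzistamatiou and Levine~\cite{CL};
anisotropic forms over iterated Laurent series fields were used in a similar way for cubics by Colliot-Th\'el\`ene~\cite{CT}.
A product of two such equations, one for~$\ell = 2$ and one for~$\ell = 3$, gives Theorem~\ref{thm:prime}\eqref{it:r-equiv}.

The types~$(p,2)$ with~$p$ an odd prime need a different argument, given in~\S\ref{sec:p2}.
There the points of~$X_0$ concentrate near a Calabi--Yau variety~$Z$ of dimension~$p - 2$,
and we construct a homomorphism from~$\CH_0(X_0)$ to a quotient of~$\CH_0(Z)$.
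As in the obstruction of Pavic and Schreieder~\cite{PS}, one has to divide by the restrictions of $1$-cycles from an ambient variety;
here one also has to divide by norms.
To see that the quotient is non-trivial we use, following Voisin~\cite{Vo17},
that the middle cohomology of a very general~$Z$ has only scalar Hodge endomorphisms.

Finally, in~\S\ref{sec:torus} we prove Theorem~\ref{thm:prime}\eqref{it:torus}.
We follow~\cite[\S7]{KP}, where the case~$r = 4$ is treated, and degenerate to a compactified norm one torus.
For larger~$r$ its singularities are no longer ordinary double points,
and we discard their contribution to the motivic volume by a Galois-theoretic argument.

\section{Linear sections and their specializations}
\label{sec:prelim}

In this section we fix notation and prove the specialization principle.
All fields have characteristic~$0$.

\subsection{Weil restrictions}

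For an extension~$F/\kk$ we have~$Y(F) = \PP^n(E \otimes_\kk F)$.
We write points as~$x = (x_0 : \ldots : x_n)$ with~$x_i \in E \otimes_\kk F$,
and denote by~$\Nm$ and~$\Tr$ the norm and the trace of this algebra.
The line bundle~$H$ is the norm of~$\mathscr{O}(1)$.
It is very ample, and its sections are the forms multilinear in the~$r$ conjugates~$x^{(1)},\dots,x^{(r)}$ of~$x$;
for instance, $\Nm(x_i)$ is a section.
Since~$\mathrm{PGL}_{n+1}(E)$ acts transitively on~$Y(\kk)$, we may take~$o$ to be the first of the two points
\begin{equation*}
o = (1 : 0 : 0 : \ldots : 0),
\qquad
q = (0 : 1 : 0 : \ldots : 0).
\end{equation*}
We use the same notation for Weil restrictions along \'etale algebras.

\begin{lemma}
\label{lem:basic}
A variety~$X$ of type~$(r,c)$ is a geometrically integral Fano variety, and~$X_E$ is $E$-rational.
If~$\dim X \ge 3$, the Picard number of~$X$ is~$1$.
\end{lemma}

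\begin{proof}
The variety~$X$ is a smooth complete intersection of ample divisors and has dimension~$rn - c \ge 1$, so it is geometrically integral.
It is Fano by adjunction.
Write~$E \otimes_\kk E = E \times E'$.
Then~$Y_E = \PP^n_E \times Y'$, where~$Y' = \Res_{E'/E}\PP^n$ is $E$-rational.
As~$c \le n$, the generic fiber of~$X_E \to Y'$ is a non-empty linear space, so~$X_E$ is rational.
The last statement follows from the Lefschetz theorem and the transitivity of~$G$.
\end{proof}

\subsection{Zero-cycles and $R$-equivalence}
\label{subsec:cycles}

Let~$X$ be a smooth projective geometrically integral variety over a field~$K$ with a $K$-point~$o$.
Denote by~$\delta \in X(K(X))$ its generic point.
The \textsf{torsion order} of~$X$ is the order of the class
\begin{equation*}
[\delta] - [o] \in \CH_0(X_{K(X)}).
\end{equation*}
It equals~$1$ if and only if~$X$ is universally $\CH_0$-trivial~\cite[Lemma~1.3]{ACP}.

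Two $F$-points of a proper $F$-scheme are \textsf{$R$-equivalent}
if they are joined by a chain of morphisms from~$\PP^1_F$ glued at $F$-points.
The variety~$X$ is \textsf{universally $R$-trivial} if~$X(F)$ is a single equivalence class for every~$F/K$.
Stable rationality implies retract rationality, which implies universal $R$-triviality,
which in turn implies universal $\CH_0$-triviality; see, e.g., \cite[\S\S1--2]{FL}.

\begin{lemma}
\label{lem:upper}
The torsion order of a variety of type~$(r,c)$ with a rational point divides~$r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic} the class~$[\delta] - [o]$ vanishes over~$E(X)$, which has degree~$r$ over~$\kk(X)$.
It remains to push it forward.
\end{proof}

\subsection{The specialization principle}

The linear system~$V_o$ has no base points outside~$o$, and its differentials span the cotangent space at~$o$.
Hence~$\Xg$ is smooth of codimension~$c$ by the Bertini theorem.

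\begin{lemma}
\label{lem:specialization}
Let~$K/\kk$ be a field extension and let~$X_0 \subset Y_K$ be the zero scheme of at most~$c$ sections of~$H$.
Assume that~$X_0$ contains~$o$ and a $K$-point~$y \ne o$.
\begin{enumerate}
\item
The torsion order of~$\Xg$ annihilates the class~$[y] - [o] \in \CH_0(X_0)$.
\item
If~$\Xg$ is universally $R$-trivial, then~$y$ and~$o$ are $R$-equivalent on~$X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding zero sections, we may assume that~$X_0$ is given by exactly~$c$ equations.
The incidence variety
\begin{equation*}
I = \big\{ (f_1,\dots,f_c;x) \in V_o^{\oplus c} \times (Y \setminus \{o\}) \mid f_1(x) = \dots = f_c(x) = 0 \big\}
\end{equation*}
is a vector bundle over~$Y \setminus \{o\}$, so it is smooth and geometrically integral.
The zero schemes of the tuples~$(f_1,\dots,f_c)$ form a proper, not necessarily flat, family over~$I$ with two sections~$o$ and~$x$.
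The function field of~$I$ is that of~$\Xg$,
and the generic fiber of the family is the base change of~$\Xg$ to this field, with its points~$o$ and~$\delta$.

The triple~$(X_0,o,y)$ is the fiber over a $K$-point of~$I_K$.
A regular system of parameters at this point joins it to the generic point of~$I_K$ by a chain of discrete valuation rings.
For any proper scheme over a discrete valuation ring,
reduction of rational points respects both rational equivalence of zero-cycles~\cite[\S20.3]{Fu}
and $R$-equivalence~\cite[Lemma~2.8]{FL}.
Both statements follow.
\end{proof}

\section{Rationality and triviality of zero-cycles}
\label{sec:positive}

In this section we prove the first two parts of Theorem~\ref{thm:main}.

\subsection{Rationality of types~$(2,1)$, $(2,2)$, and~$(3,1)$}

\begin{proposition}
\label{prop:rational}
A variety~$X$ of type~$(2,1)$, $(2,2)$, or~$(3,1)$ with a $\kk$-point is $\kk$-rational.
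\end{proposition}

\begin{proof}
We may assume that~$o \in X$.
Consider the affine chart~$U \subset Y$ of points~$(u : 1 : v_2 : \ldots : v_n)$ and its projection
\begin{equation*}
U = \Res_{E/\kk}\bA^1 \times \Res_{E/\kk}\bA^{n-1} \longrightarrow \Res_{E/\kk}\bA^{n-1},
\qquad
(u,v) \longmapsto v.
\end{equation*}
Let~$F$ be the function field of the target; it is purely transcendental over~$\kk$.
Since~$X$ is integral, it suffices to show that the generic fiber of~$X \cap U$ is a non-empty $F$-rational variety.

The tangent space of~$Y$ at~$o$ is~$E^n$, so the differential of~$f_i$ at~$o$ equals~$\Tr \circ \lambda_i$
for an $E$-linear form~$\lambda_i(x_1,\dots,x_n)$.
The forms~$\lambda_i$ are linearly independent over~$\kk$, because~$X$ is smooth at~$o$.
Put~$a_i = \lambda_i(1,v_2,\dots,v_n)$; this is a non-zero element of the field~$E \otimes_\kk F$.
As~$f_i(o) = 0$, the polynomial~$f_i$ has degree~$r - 1$ in the conjugates of~$u$, with leading form
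\begin{equation}
\label{eq:leading}
\sum_{j=1}^r a_i^{(j)} \prod_{m \ne j} u^{(m)}.
\end{equation}

For type~$(2,1)$ the generic fiber is therefore an affine line.

For type~$(2,2)$ it is given by two linear equations in two variables.
Their linear parts are independent unless~$a_2/a_1$ equals its conjugate.
If~$\lambda_2 = e\lambda_1$ with~$e \in E$, then~$e \notin \kk$, so this does not happen.
Otherwise~$a_2/a_1$ is a non-constant function of~$v^{(1)}$, while its conjugate is a function of~$v^{(2)}$.
In both cases the generic fiber is a single $F$-point.

For type~$(3,1)$ the form~\eqref{eq:leading} is a non-degenerate ternary quadratic form.
It has a zero over the cubic extension~$E \otimes_\kk F$, namely a coordinate vector,
so it is isotropic over~$F$ by Springer's theorem.
Thus the projective closure of the generic fiber is a quadric surface of rank at least~$3$ with a smooth $F$-point, and it is rational.
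\end{proof}

\subsection{Zero-cycles on varieties of type~$(p,1)$}

\begin{proposition}
\label{prop:prime}
If~$p$ is prime, a variety~$X$ of type~$(p,1)$ with a $\kk$-point is universally $\CH_0$-trivial.
\end{proposition}

\begin{proof}
We may assume that~$o \in X$.
By Lemma~\ref{lem:upper} it is enough to annihilate~$[\delta] - [o]$ by an integer prime to~$p$.
Put~$F = \kk(X)$.
The algebra~$E_F = E \otimes_\kk F$ is a field, and~$o$ and~$\delta$ are distinct points of~$\PP^n(E_F)$.
We represent them by vectors, denoted by the same letters, and expand the equation~$f$ of~$X$ as
\begin{equation*}
f(o + u\delta) = g_0 + g_1(u) + \dots + g_p(u),
\qquad
u \in \Res_{E_F/F}\bA^1 \cong \bA^p_F,
\end{equation*}
where~$g_j$ is homogeneous of degree~$j$.
By multilinearity~$g_0 = f(o) = 0$ and~$g_p = f(\delta)\Nm(u) = 0$.

The common zero locus of~$g_1,\dots,g_{p-1}$ in~$\PP^{p-1}_F$ supports a zero-cycle of degree~$(p-1)!$,
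whatever its dimension is~\cite[\S2.3]{Fu}.
So these forms have a common zero~$u \ne 0$ over an extension~$F'/F$ of degree prime to~$p$.
The algebra~$E \otimes_\kk F'$ is still a field, hence~$u$ is invertible.
Therefore
\begin{equation*}
\PP^1_{F'} \longrightarrow Y_{F'},
\qquad
(s_0 : s_1) \longmapsto s_0\,o + s_1 u\,\delta,
\end{equation*}
is a rational curve in~$X_{F'}$ joining~$o$ to~$\delta$.
It follows that the degree~$[F' : F]$ annihilates~$[\delta] - [o]$.
\end{proof}

\section{Linear sections with two isolated points}
\label{sec:two-points}

In this section we prove Theorem~\ref{thm:main}\eqref{it:nontriv} when~$r$ is not an odd prime,
as well as Theorem~\ref{thm:prime}\eqref{it:r-equiv}.

\subsection{Norm sections}

Let~$\ell$ be a prime and let~$L$ be a field.
Let~$B = B_1 \times \dots \times B_m$ be a product of finite field extensions of~$L$,
and assume that each~$B_i$ is given a subfield~$L_i$ of degree~$\ell$ over~$L$.
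Then
\begin{equation*}
Y_B := \Res_{B/L}\PP^n = \prod_{i=1}^m \Res_{L_i/L} Y_i,
\qquad\text{where}\quad
Y_i = \Res_{B_i/L_i}\PP^n.
\end{equation*}
If~$h_i$ is a section of the Segre class of~$Y_i$ for each~$i$, then~$\prod_i \Nm_{L_i/L}(h_i)$ is a section of~$H$ on~$Y_B$.
We call sections of this form \textsf{norm sections}.

\begin{lemma}
\label{lem:norm-sections}
Assume that~$\dim_L B > \ell$.
Then there are norm sections~$g_1,\dots,g_M$ with the following property:
if~$F/L$ is an extension such that all~$L_i \otimes_L F$ are fields,
the common zeros of the~$g_j$ in~$Y_B(F)$ are exactly~$o$ and~$q$.
\end{lemma}

\begin{proof}
Among the norm sections vanishing at~$o$ and~$q$ choose finitely many that span the same space as all of them.
Let~$y = (y_1,\dots,y_m) \in Y_B(F)$ be different from~$o$ and~$q$, where~$y_i \in Y_i(L_i \otimes_L F)$.
It is enough to find sections~$h_i$ with~$h_i(y_i) \ne 0$ for all~$i$,
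such that~$h_i(o_i) = 0$ for some~$i$ and~$h_j(q_j) = 0$ for some~$j$.

If~$m = 1$, then~$Y_1$ is a form of a Segre variety with at least two factors.
It is an intersection of quadrics, and it does not contain the line through~$o_1$ and~$q_1$, because these points differ in every factor.
So~$y_1$ is not on this line, and we take for~$h_1$ a linear form vanishing on the line but not at~$y_1$.

If~$m \ge 2$, the sets~$\{ i \mid y_i \ne o_i \}$ and~$\{ j \mid y_j \ne q_j \}$ are non-empty and cover~$\{1,\dots,m\}$.
Hence we can pick~$i$ in the first and~$j$ in the second with~$i \ne j$.
We choose~$h_i$ vanishing at~$o_i$ but not at~$y_i$, and~$h_j$ vanishing at~$q_j$ but not at~$y_j$.
The remaining sections only have to be non-zero at~$y$.
\end{proof}

\begin{lemma}
\label{lem:anisotropy}
Let~$g_1,\dots,g_M$ be any norm sections and let~$K = L((s_1))\cdots((s_M))$.
If~$F/K$ is a finite extension of degree prime to~$\ell$, then all~$L_i \otimes_L F((u))$ are fields,
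and every zero of~$\sum_j s_jg_j$ in~$Y_B(F((u)))$ is a common zero of the~$g_j$.
\end{lemma}

\begin{proof}
The field~$K$ has a henselian valuation with value group~$\ZZ^M$ and residue field~$L$.
Extend it to~$F$ and compose with the $u$-adic valuation.
We obtain a valuation~$\nu$ of~$F((u))$; let~$\Lambda$ be its value group and~$\kappa$ its residue field.
The ramification index and the residue degree of~$F/K$ are prime to~$\ell$.
So the elements~$\nu(s_j)$ are pairwise distinct in~$\Lambda/\ell\Lambda$,
and the degree~$\ell$ forms~$\Nm_{L_i/L}$ have no non-trivial zeros over~$\kappa$.

Consequently these forms have no non-trivial zeros over~$F((u))$ either, and their non-zero values have valuations in~$\ell\Lambda$.
This gives the first claim.
It also shows that at any point the non-zero terms of the sum~$\sum_j s_jg_j$ have distinct valuations,
so the sum vanishes only if every term does.
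\end{proof}

\subsection{Zero-cycles}

\begin{lemma}
\label{lem:isolated}
Let~$X_0$ be a proper scheme over a field~$K$ and let~$o \ne q$ be $K$-points.
Assume that~$X_0(F((u))) = \{o,q\}$ for every finite extension~$F/K$ of degree prime to~$\ell$.
Then no integer prime to~$\ell$ annihilates~$[q] - [o] \in \CH_0(X_0)$.
\end{lemma}

\begin{proof}
Let~$C \subset X_0$ be an integral curve and let~$F$ be the residue field of a closed point of its normalization.
Completing at this point we get an~$F((u))$-point of~$X_0$ whose image is the generic point of~$C$.
By assumption~$\ell$ must divide~$[F : K]$.
Hence the coefficient of~$[q]$ in the divisor of any rational function on~$C$ is divisible by~$\ell$.
This coefficient therefore defines a homomorphism~$\CH_0(X_0) \to \ZZ/\ell$, which takes~$[q] - [o]$ to~$1$.
\end{proof}

\begin{proposition}
\label{prop:composite}
Assume that~$r$ is composite, or that~$r = 2$ and~$c \ge 3$.
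Then every prime factor~$\ell$ of~$r$ divides the torsion order of~$\Xg$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:specialization} it is enough to find a scheme~$X_0$ as in Lemma~\ref{lem:isolated}
which is cut out in~$Y_K$ by at most~$c$ sections of~$H$.

First, let~$r$ be composite.
Let~$P \subset G$ be a Sylow $\ell$-subgroup and let~$L$ be its fixed field in the normal closure of~$E/\kk$.
Since the stabilizers in~$G$ have index~$r$, the group~$P$ fixes none of the~$r$ embeddings of~$E$.
Every proper subgroup of~$P$ lies in a subgroup of index~$\ell$,
so every factor of~$B = E \otimes_\kk L$ contains a subfield of degree~$\ell$ over~$L$.
Moreover, $\dim_L B = r > \ell$.
Take the sections~$g_j$ of Lemma~\ref{lem:norm-sections}.
By Lemma~\ref{lem:anisotropy} the hypersurface~$X_0 = \{ \sum_j s_jg_j = 0 \}$ has the required property.

Next, let~$r = 2$ and~$c \ge 3$.
Choose~$e \in E \setminus \kk$, denote conjugation by a bar, and over~$K = \kk((s_2))\cdots((s_n))$ put
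\begin{equation*}
X_0 = \Big\{ \sum_{j=2}^n s_j\Nm(x_j) = \Tr(x_0\bar{x}_1) = \Tr(e\,x_0\bar{x}_1) = 0 \Big\}.
\end{equation*}
If~$F/K$ has odd degree, an~$F((u))$-point of~$X_0$ has~$x_2 = \dots = x_n = 0$ by Lemma~\ref{lem:anisotropy}.
The other two equations give~$x_0\bar{x}_1 = 0$ in the field~$E \otimes_\kk F((u))$, so the point is~$o$ or~$q$.
\end{proof}

\begin{remark}
For even~$r \ge 4$ the construction also gives examples over~$\QQ$.
Let~$E$ be a totally imaginary number field of degree~$r$,
and apply Lemma~\ref{lem:norm-sections} to~$L = \RR$ and~$B = \CC^{r/2}$.
The sections~$g_j$ are non-negative on~$Y(\RR)$, so their sum has only the two real zeros~$o$ and~$q$.
Take general sections~$f_1,\dots,f_c$ over~$\QQ$ vanishing at~$o$ and~$q$, with~$f_1$ close to~$\sum_j g_j$.
They define a variety~$X$ of type~$(r,c)$ whose real locus lies in small neighborhoods of these two points.
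Thus~$X(\RR)$ is disconnected and~$X$ is not stably rational.
\end{remark}

\subsection{$R$-equivalence on varieties of type~$(p,1)$}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:prime}\eqref{it:r-equiv}}]
Write~$p = 3 + 2m$, so that~$m \ge 2$.
Let~$L$ be the fixed field of an element of~$G = \fS_p$ that is a disjoint product of a $3$-cycle and~$m$ transpositions.
Then~$E \otimes_\kk L = B' \times B''$, where~$B'$ is a cubic field and~$B''$ is a product of~$m$ quadratic fields over~$L$.
Accordingly,
\begin{equation*}
Y_L = Y_{B'} \times Y_{B''}.
\end{equation*}
Apply Lemma~\ref{lem:norm-sections} to~$B''$ with~$\ell = 2$.
Repeating one of the sections~$g_j$ if necessary, we may assume that~$M \ge n + 1$.
Over~$K = L((s_1))\cdots((s_M))$ consider the sections
\begin{equation*}
\Psi' = \sum_{i=0}^n s_{i+1}\Nm_{B'/L}(x_i)
\quad\text{on~$Y_{B'}$},
\qquad\qquad
\Psi'' = \sum_{j=1}^M s_jg_j
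\quad\text{on~$Y_{B''}$}.
\end{equation*}
By Lemma~\ref{lem:anisotropy} for~$\ell = 3$, the section~$\Psi'$ has no zeros over~$K((u))$.
By the same lemma for~$\ell = 2$, the only zeros of~$\Psi''$ over~$K((u))$ are the images of~$o$ and~$q$.

The product~$\Psi'\Psi''$ is a section of~$H$ on~$Y_K$, and its zero scheme~$X_0$ contains~$o$ and~$q$.
A morphism~$\PP^1_K \to X_0$ gives a point of~$X_0$ over~$K(u) \subset K((u))$,
so its composition with the projection to~$Y_{B''}$ is constant.
Since~$o$ and~$q$ have different images in~$Y_{B''}$, they are not $R$-equivalent on~$X_0$.
We conclude by Lemma~\ref{lem:specialization}.
\end{proof}

\section{Varieties of type~$(p,2)$}
\label{sec:p2}

In this section we finish the proof of Theorem~\ref{thm:main}.

\begin{proposition}
\label{prop:p2}
If~$r = p$ is an odd prime and~$c \ge 2$, the torsion order of~$\Xg$ equals~$p$.
\end{proposition}

Let~$L$ be the fixed field of a Sylow $p$-subgroup of~$G$.
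Then~$E \otimes_\kk L$ is a cyclic field extension of~$L$ of degree~$p$, and in this section we denote it by~$E$.
Let~$Y^1 = \Res_{E/L}\PP^1 \subset Y_L$ be the subvariety~$x_2 = \dots = x_n = 0$.
Let~$f(x_0,x_1)$ and~$g(x_0,x_1)$ be two independent generic sections of~$H$ on~$Y^1$ vanishing at~$o$.
They are defined over a purely transcendental extension~$L_1/L$, and they give smooth varieties
\begin{equation*}
Z = \{ f = g = 0 \} \overset{\iota}{\hookrightarrow} W = \{ g = 0 \} \subset Y^1_{L_1}.
\end{equation*}
The variety~$Z$ is geometrically integral of dimension~$d = p - 2$, and its canonical class is trivial.

Recall that~$n \ge c \ge 2$. We put
\begin{equation*}
L_2 = L_1(Z),
\qquad
K = L_2((s_2))\cdots((s_n)),
\qquad
\Phi = \sum_{j=2}^n s_j\Nm(x_j),
\end{equation*}
and over the field~$K(t)$ we consider the scheme
\begin{equation}
\label{eq:x0}
X_0 = \big\{ g(x_0,x_1) = 0,\ f(x_0,x_1) = t\,\Phi(x_2,\dots,x_n) \big\} \subset Y_{K(t)}.
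\end{equation}
It contains~$Z_{K(t)}$, and in particular the points~$o$ and~$\delta_Z$, where~$\delta_Z \in Z(L_2)$ is the generic point of~$Z$.
We will show that these two points are not rationally equivalent on~$X_0$.

\subsection{A reduction homomorphism}

We regard~$\Phi$ as a form of degree~$p$ in~$p(n-1)$ variables over~$K$.
Call an extension~$F/K$ \textsf{split} if~$\Phi$ has a non-trivial zero over~$F$.
We will use the following observations.
\begin{itemize}
\item
The fields~$K$ and~$K(t)$ are not split, because the non-zero terms of~$\Phi$ have distinct valuations,
as in the proof of Lemma~\ref{lem:anisotropy}.
\item
If~$F$ is not split, then~$E \otimes_L F$ is a field.
\item
If~$F$ is split, so is the residue field of any valuation of~$F$ that is trivial on~$K$.
\end{itemize}
If~$F/K(t)$ is not split, then~\eqref{eq:x0} shows that~$(x_0,x_1) \ne 0$ at every $F$-point of~$X_0$.
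Hence the projection
\begin{equation*}
\pi \colon X_0 \dashrightarrow W,
\qquad
(x_0 : \ldots : x_n) \longmapsto (x_0 : x_1),
\end{equation*}
is regular at all such points.

\begin{lemma}
\label{lem:congruence}
Let~$F/K(t)$ be an extension, and let~$\nu$ be a valuation of~$F$ which is trivial on~$K$ and has non-split residue field.
Let~$y \in X_0(F)$ be a point with~$\pi(y) \notin Z$, and let~$z$ be a local equation of~$Z \subset W$ at the reduction of~$\pi(y)$.
Then
\begin{equation*}
\nu(t) \equiv \nu\big(z(\pi(y))\big) \pmod{p\,\nu(F^\times)}.
\end{equation*}
\end{lemma}

\begin{proof}
Let~$\kappa$ be the residue field.
Rescale the coordinates of~$y$ so that the vector~$(x_0,x_1)$ is integral and has non-zero reduction.
As~$E \otimes_L \kappa$ is a field, this vector trivializes~$H$ over the valuation ring.
So the right-hand side equals
\begin{equation*}
\nu(f(x_0,x_1)) = \nu(t) + \nu(\Phi(x_2,\dots,x_n)).
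\end{equation*}
The form~$\Phi$ has degree~$p$ and no non-trivial zeros over~$\kappa$, so the last term lies in~$p\,\nu(F^\times)$.
\end{proof}

Let~$A$ be the quotient of~$\CH_0(Z_K)$ by the subgroup generated by
\begin{equation}
\label{eq:relations}
p\CH_0(Z_K),
\qquad
\iota^*\CH_1(W_K),
\qquad\text{and the classes}\quad
x_*[\Spec F],
\end{equation}
where~$F/K$ is a finite split extension and~$x \in Z(F)$.

\begin{proposition}
\label{prop:theta}
There is a homomorphism~$\theta \colon \CH_0(X_0) \to A$ such that~$\theta([x]) = [x]$ for every~$x \in Z(K)$.
\end{proposition}

\begin{proof}
For a finite extension~$F/K(t)$ and a point~$x \in W(F)$ consider the zero-cycle
\begin{equation*}
\spe(x) = \sum_\nu \nu(t)\,(x_\nu)_*[\Spec \kappa(\nu)]
\end{equation*}
on~$W_K$.
Here~$\nu$ runs over the normalized discrete valuations of~$F$ lying over the $t$-adic valuation,
and~$x_\nu \in W(\kappa(\nu))$ is the reduction of~$x$.
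Let~$\overline{\spe}(x) \in A$ be the class of the part of~$\spe(x)$ supported on~$Z$.
Passing from~$F$ to a finite extension~$F'$ multiplies~$\spe(x)$ by~$[F' : F]$.
If~$F$ is split, all~$\kappa(\nu)$ are split, so~$\overline{\spe}(x) = 0$.

For~$y \in X_0(F)$ put~$\theta(y) = \overline{\spe}(\pi(y))$ if~$F$ is not split, and~$\theta(y) = 0$ otherwise.
By the two properties just noted, $\theta(y)$ is also multiplied by~$[F' : F]$ under finite extensions.
So~$\theta$ comes from a homomorphism on the group of zero-cycles of~$X_0$, and it has the stated values on~$Z(K)$.
It remains to show that~$\theta(\dv\varphi) = 0$ when~$\varphi$ is a non-zero rational function
on the normalization~$C$ of an integral curve in~$X_0$.

If the function field of~$C$ is split, so are the residue fields of all closed points of~$C$, and the claim is clear.
Otherwise~$\pi$ extends to a morphism~$C \to W_{K(t)}$, and~$\theta(y) = \overline{\spe}(\pi(y))$ for every closed point~$y \in C$.
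Choose a regular proper flat model~$S$ of~$C$ over~$K[t]_{(t)}$ to which~$\pi$ extends.
For a component~$\Gamma$ of the special fiber of~$S$, with normalization~$\tilde\Gamma$, put
\begin{equation*}
m_\Gamma = \ord_\Gamma(t),
\qquad
a_\Gamma = \ord_\Gamma(\varphi),
\qquad
h_\Gamma = \big(\varphi^{m_\Gamma}/t^{a_\Gamma}\big)\big\vert_{\tilde\Gamma}.
\end{equation*}
The tame symbol of~$\{\varphi,t\}$ is~$\pm h_\Gamma$ along~$\Gamma$, and it is~$t^{-\ord_y(\varphi)}$ along the closure of a closed point~$y \in C$.
The divisors of the tame symbols of an element of~$K_2$ add up to zero~\cite{Ka}.
Pushing this relation forward, we obtain an equality of zero-cycles on~$W_K$:
\begin{equation}
\label{eq:reciprocity}
\sum_{y \in C} \ord_y(\varphi)\,\spe(\pi(y)) = \sum_\Gamma \pi_*\dv(h_\Gamma).
\end{equation}
We check that, for each~$\Gamma$, the part of~$\pi_*\dv(h_\Gamma)$ supported on~$Z$ vanishes in~$A$.

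If~$\pi(\Gamma) \subset Z$, this cycle is rationally equivalent to zero on~$Z_K$.

If~$\pi(\Gamma) \not\subset Z$, let~$w \in \tilde\Gamma$ be a closed point with non-split residue field.
Apply Lemma~\ref{lem:congruence} to the generic point of~$C$ and to the composition~$\nu$ of the valuations~$\ord_\Gamma$ and~$\ord_w$.
Identify the value group of~$\nu$ with~$\ZZ^2$ so that the first coordinate is~$\ord_\Gamma$,
and the second is~$\ord_w$ on functions that are units along~$\Gamma$.
The lemma gives
\begin{equation*}
\nu(t) \equiv \big(0,\ord_w(\pi^*Z)\big) \pmod{p\,\ZZ^2}.
\end{equation*}
In particular~$p$ divides~$m_\Gamma$.
Since~$(0,\ord_w(h_\Gamma)) = m_\Gamma\nu(\varphi) - a_\Gamma\nu(t)$, we get
\begin{equation*}
\ord_w(h_\Gamma) \equiv -a_\Gamma\ord_w(\pi^*Z) \pmod p.
\end{equation*}
The points~$w$ with split residue field contribute nothing to~$A$.
So the class in question equals that of~$-a_\Gamma\,\iota^*\pi_*[\Gamma]$, which is zero in~$A$ by~\eqref{eq:relations}.
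Now~\eqref{eq:reciprocity} gives~$\theta(\dv\varphi) = 0$.
\end{proof}

\subsection{The generic point is not a norm}

We first recall a standard consequence of Lefschetz theory.

\begin{lemma}
\label{lem:endomorphisms}
Let~$Z_\CC \subset W_\CC \subset (\PP^1_\CC)^p$ be given by a very general pair~$(f,g)$ of multilinear forms vanishing at~$o$.
Then~$H^{d+2}(W_\CC,\QQ) = 0$, and every Hodge endomorphism of~$H^d(Z_\CC,\QQ)$ is a rational scalar.
\end{lemma}

\begin{proof}
Since~$d$ is odd and~$\dim W_\CC = d + 1$, the Lefschetz theorem gives~$H^d(W_\CC,\QQ) = 0$.
The first claim follows by Poincar\'e duality.
In particular, all of~$H^d(Z_\CC,\QQ)$ is vanishing cohomology.

The group~$\mathrm{PGL}_2(\CC)^p$ acts transitively on~$(\PP^1_\CC)^p$,
so for the second claim we may drop the condition that~$f$ and~$g$ vanish at~$o$.
At a very general point of the family, a Hodge endomorphism~$\psi$ commutes with a subgroup of finite index
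of the monodromy group~\cite[Proposition~7.5]{De}.
As~$d$ is odd, the Picard--Lefschetz transformations~$T$ of a Lefschetz pencil on~$W_\CC$ are transvections,
and~$T^m - 1 = m(T - 1)$.
Hence~$\psi$ commutes with each~$T$, and each vanishing cycle is an eigenvector of~$\psi$.
The group generated by these transformations acts irreducibly on the vanishing cohomology~\cite[Theorem~3.27]{Vo03},
so~$\psi$ is a scalar.
\end{proof}

\begin{proposition}
\label{prop:nonzero}
The class of~$[\delta_Z] - [o]$ in~$A$ is non-zero.
\end{proposition}

\begin{proof}
Assume the contrary, and specialize successively~$s_n,\dots,s_2$ to zero.
The resulting homomorphism~$\CH_0(Z_K) \to \CH_0(Z_{L_2})$ fixes~$[\delta_Z]$ and~$[o]$,
and takes~$\iota^*\CH_1(W_K)$ into~$\iota^*\CH_1(W_{L_2})$ by~\cite[\S20.3]{Fu}.

Let~$F/K$ be a finite split extension and let~$x \in Z(F)$.
The class~$x_*[\Spec F]$ specializes to~$e\,\bar{x}_*[\Spec\kappa]$,
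where~$e$ and~$\kappa$ are the ramification index and the residue field of~$F$ for the natural valuation~$\nu$ of rank~$n - 1$.
We claim that either~$E$ embeds into~$\kappa$ over~$L$, or~$p$ divides~$e$.
Indeed, $E/L$ is cyclic of prime degree, so if the first alternative fails then~$E \otimes_L \kappa$ is a field.
In this case all non-zero norms have valuations in~$p\,\nu(F^\times)$.
A non-trivial zero of~$\Phi$ then forces~$\nu(s_i/s_j) \in p\,\nu(F^\times)$ for some~$i \ne j$, hence~$p$ divides~$e$.

Thus in~$\CH_0(Z_{L_2})$ we have a relation
\begin{equation*}
[\delta_Z] - [o] = p\,z_1 + \Nm(z_2) + \iota^*z_3,
\end{equation*}
where~$z_2$ is a zero-cycle over~$E \otimes_L L_2$, $\Nm$ denotes pushforward, and~$z_3 \in \CH_1(W_{L_2})$.
Since~$L_2 = L_1(Z)$, taking closures gives a relation in~$\CH_d(Z \times Z)$:
\begin{equation}
\label{eq:diagonal}
[\Delta_Z] = [Z \times o] + p\,\Gamma_1 + \Nm(\Gamma_2) + (\mathrm{id} \times \iota)^*\Gamma_3 + \Gamma_4.
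\end{equation}
Here~$\Gamma_2$ is defined over~$E \otimes_L L_1$, $\Gamma_3$ is a cycle on~$Z \times W$,
and~$\Gamma_4$ is supported on~$D \times Z$ for a divisor~$D \subset Z$.

This relation involves finitely many elements of~$L$, so we may replace~$L$ by a finitely generated subfield
over which the cyclic extension~$E$ and the relation are defined.
Embed it into~$\CC$, and extend the embedding to~$L_1$ so that~$(f,g)$ becomes a very general pair as in Lemma~\ref{lem:endomorphisms}.
Then every correspondence~$\Gamma$ of dimension~$d$ acts by pullback on~$H^d(Z_\CC,\QQ)$ as a scalar~$\chi(\Gamma)$.
This space is non-zero, because it contains after complexification the class of a holomorphic volume form~$\omega$.
The scalar~$\chi(\Gamma)$ is an integer, since~$\Gamma$ preserves the integral lattice.

We evaluate~$\chi$ on the terms of~\eqref{eq:diagonal}.
\begin{itemize}
\item
We have~$\chi(\Delta_Z) = 1$, and~$\chi(Z \times o) = 0$ because~$d > 0$.
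\item
The action of~$(\mathrm{id} \times \iota)^*\Gamma_3$ factors through the map~$\iota_*$ to~$H^{d+2}(W_\CC,\QQ) = 0$.
\item
The image of~$\Gamma_4^*$ consists of classes supported on~$D$.
Such classes have no component of type~$(d,0)$, so~$\Gamma_4^*[\omega] = 0$ and~$\chi(\Gamma_4) = 0$.
\item
Over~$\CC$ the cycle~$\Nm(\Gamma_2)$ is the sum of the~$p$ Galois conjugates of~$\Gamma_2$.
Their actions on \'etale cohomology are conjugate to each other and scalar, hence equal.
So~$\chi(\Nm(\Gamma_2)) = p\,\chi(\Gamma_2)$.
\end{itemize}
We obtain~$1 = p\,\chi(\Gamma_1) + p\,\chi(\Gamma_2)$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:p2}}]
By Propositions~\ref{prop:theta} and~\ref{prop:nonzero} the class~$[\delta_Z] - [o]$ is non-zero in~$\CH_0(X_0)$.
The scheme~\eqref{eq:x0} is cut out by two sections of~$H$,
so the torsion order of~$\Xg$ is not~$1$ by Lemma~\ref{lem:specialization}.
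It divides~$p$ by Lemma~\ref{lem:upper}.
\end{proof}

\section{Hyperplane sections of forms of~$(\PP^1)^p$}
\label{sec:torus}

In this section we prove Theorem~\ref{thm:prime}\eqref{it:torus}; it is needed in Table~\ref{table} for~$p = 5$.

\subsection{The motivic volume}

We use two results, both valid over any field~$F$ of characteristic~$0$; see~\cite[\S3]{NS}.

First, let~$\mathrm{SB}_F$ be the set of stable birational classes of connected smooth proper $F$-varieties.
By the theorem of Larsen and Lunts~\cite{LL}, sending such a variety to its class gives an isomorphism
\begin{equation}
\label{eq:ll}
K_0(\Var_F)/(\LL) \cong \ZZ[\mathrm{SB}_F].
\end{equation}

Second, Nicaise and Shinder construct a ring homomorphism~$\Vol \colon K_0(\Var_{F((t))}) \to K_0(\Var_F)$ with~$\Vol(\LL) = \LL$.
Suppose that~$X$ is smooth and proper over~$F((t))$ and has a regular proper model
whose special fiber~$\sum_i N_iD_i$ has strict normal crossings.
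Then
\begin{equation}
\label{eq:vol}
\Vol([X]) = \sum_{J \ne \varnothing} (1 - \LL)^{|J| - 1}\,[\tilde{D}_J^\circ],
\end{equation}
where~$\tilde{D}_J^\circ$ is a finite \'etale covering, of degree~$\gcd_{j \in J} N_j$,
of the locus of points that lie on~$D_j$ exactly for~$j \in J$.

Being geometrically connected is a stable birational invariant of smooth proper varieties.
We denote by
\begin{equation*}
\tau \colon K_0(\Var_\kk) \longrightarrow \ZZ[\mathrm{SB}_\kk]
\end{equation*}
the composition of~\eqref{eq:ll} with the additive map that erases all classes which are not geometrically connected.

\subsection{The norm one torus}

Let~$n = 1$ and consider the hyperplane section
\begin{equation*}
X_0 = \{ \Nm(x_0) = \Nm(x_1) \} \subset Y.
\end{equation*}
Its dense open subset~$\Nm(x_0) \ne 0$ is the norm one torus~$T = \Ker(\Res_{E/\kk}\Gm \to \Gm)$.

\begin{lemma}
\label{lem:boundary}
If a $\kk$-variety~$S$ admits a morphism to~$X_0 \setminus T$, then~$\tau([S]) = 0$.
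\end{lemma}

\begin{proof}
At a geometric point of~$X_0 \setminus T$ some conjugate of~$x_0$ and some conjugate of~$x_1$ vanish.
Hence~$\{ i \mid x_0^{(i)} = 0 \}$ is a non-empty proper subset of~$\{1,\dots,p\}$.
No such subset is fixed by the transitive group~$G$.
Stratifying by the $G$-orbit of this subset, we decompose~$S$ into locally closed pieces,
each of which maps to~$\Spec\kk'$ for a finite extension~$\kk' \ne \kk$.
By resolution of singularities, the class of a $\kk'$-variety is an integral combination
of classes of connected smooth projective $\kk'$-varieties.
None of these is geometrically connected over~$\kk$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:prime}\eqref{it:torus}}]
Choose a section~$f$ of~$H$ that defines a smooth hypersurface through the point~$(1 : 1) \in T(\kk)$.
The equation
\begin{equation*}
\Nm(x_0) - \Nm(x_1) + tf = 0
\end{equation*}
defines a variety~$X$ of type~$(p,1)$ over~$\kk(t)$ with a rational point.
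It also defines a proper model of~$X_{\kk((t))}$ over~$\kk[[t]]$, which has special fiber~$X_0$ and is smooth along~$T$.
Resolve it to a model with strict normal crossings by blowing up only over~$X_0 \setminus T$.

In~\eqref{eq:vol} the torus~$T$ is then an open subset of a stratum with~$|J| = 1$ and multiplicity~$1$.
Its complement in this stratum, as well as all the other strata, map to~$X_0 \setminus T$.
Let~$\bar{T} \to X_0$ be a resolution of singularities that is an isomorphism over~$T$.
By Lemma~\ref{lem:boundary},
\begin{equation*}
\tau(\Vol([X_{\kk((t))}])) = \tau([T]) = \tau([\bar{T}]),
\end{equation*}
and this is the stable birational class of~$\bar{T}$.

If~$X$ were stably rational, we would have~$[X_{\kk((t))}] \equiv 1$ modulo~$\LL$ by~\eqref{eq:ll}.
The left-hand side would then be the class of a point, so~$T$ would be stably rational.
But the norm one torus of an extension of prime degree~$p \ge 5$ with Galois group~$\fS_p$ is not stably rational,
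by a theorem of Le Bruyn~\cite{LB}; see also~\cite{En}.
Hence~$X$ is not stably rational.
\end{proof}

\begin{thebibliography}{Vo17}

\bibitem[ACP]{ACP}
A.~Auel, J.-L.~Colliot-Th\'el\`ene, and R.~Parimala,
\emph{Universal unramified cohomology of cubic fourfolds containing a plane},
in: Brauer groups and obstruction problems, Progr. Math. \textbf{320}, Birkh\"auser, 2017, 29--55.

\bibitem[CL]{CL}
A.~Chatzistamatiou and M.~Levine,
\emph{Torsion orders of complete intersections},
Algebra Number Theory \textbf{11} (2017), 1779--1835.

\bibitem[CT]{CT}
J.-L.~Colliot-Th\'el\`ene,
\emph{Non rationalit\'e stable d'hypersurfaces cubiques sur des corps non alg\'ebriquement clos},
in: $K$-theory, Proceedings of the International Colloquium (Mumbai, 2016), Hindustan Book Agency, 2018.

\bibitem[De]{De}
P.~Deligne,
\emph{La conjecture de Weil pour les surfaces K3},
Invent. Math. \textbf{15} (1972), 206--226.

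\bibitem[En]{En}
S.~Endo,
\emph{The rationality problem for norm one tori},
Nagoya Math. J. \textbf{202} (2011), 83--106.

\bibitem[FL]{FL}
E.~Fiammengo and M.~L\"uders,
\emph{Stably $\mathbb{A}^1$-connected varieties that are not $\mathbb{A}^1$-connected},
arXiv:2612.25123.

\bibitem[Fu]{Fu}
W.~Fulton,
\emph{Intersection theory},
2nd ed., Springer, 1998.

\bibitem[Ka]{Ka}
K.~Kato,
\emph{Milnor $K$-theory and the Chow group of zero cycles},
Contemp. Math. \textbf{55}, Part~I (1986), 241--253.

\bibitem[KP]{KP}
A.~Kuznetsov and Yu.~Prokhorov,
\emph{Rationality over nonclosed fields of Fano threefolds with higher geometric Picard rank},
J. Inst. Math. Jussieu \textbf{23} (2024), 207--247.

\bibitem[LL]{LL}
M.~Larsen and V.~Lunts,
\emph{Motivic measures and stable birational geometry},
Mosc. Math. J. \textbf{3} (2003), 85--95.

\bibitem[LB]{LB}
L.~Le Bruyn,
\emph{Generic norm one tori},
Nieuw Arch. Wisk. (4) \textbf{13} (1995), 401--407.

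\bibitem[NS]{NS}
J.~Nicaise and E.~Shinder,
\emph{The motivic nearby fiber and degeneration of stable rationality},
Invent. Math. \textbf{217} (2019), 377--413.

\bibitem[PS]{PS}
N.~Pavic and S.~Schreieder,
\emph{The diagonal of quartic fivefolds},
Algebr. Geom. \textbf{10} (2023), 754--778.

\bibitem[Ro]{Ro}
A.~A.~Roitman,
\emph{Rational equivalence of zero-dimensional cycles},
Mat. Zametki \textbf{28} (1980), 85--90.

\bibitem[Vo03]{Vo03}
C.~Voisin,
\emph{Hodge theory and complex algebraic geometry~II},
Cambridge University Press, 2003.

\bibitem[Vo17]{Vo17}
C.~Voisin,
\emph{On the universal $\CH_0$ group of cubic hypersurfaces},
J. Eur. Math. Soc. \textbf{19} (2017), 1619--1653.

\end{thebibliography}

\end{document}
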